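\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=1.3in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Uniqueness for Trudinger's equation]{Uniqueness for Trudinger's equation with time-dependent boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove comparison principles for doubly nonlinear parabolic equations with time-dependent Dirichlet data. For Trudinger's equation with $p\geq2$, non-negative weak solutions are unique on every bounded open set, with no further condition on the data. For all $p\in(1,\infty)$ and solutions of either sign, uniqueness and $L^1$-contraction hold on Lipschitz domains if the data are H\"older continuous in time with an exponent above $\max\{1/p,\,2(p-1)/p^2\}$.
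\end{abstract}

\maketitle

\section{Introduction}
We study uniqueness in the Cauchy--Dirichlet problem for Trudinger's equation
\begin{equation}\label{eq:trudinger}
\begin{aligned}
\D_t(|u|^{p-2}u)&=\dv(|\nabla u|^{p-2}\nabla u)&\quad&\text{in }(0,T)\times\Omega,\\
u&=g&&\text{on }(0,T)\times\D\Omega,\\
u(0,\cdot)&=u_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $p\in(1,\infty)$ and $\Omega\subset\R^n$ is bounded and open. When $g$ depends on time and is allowed to vanish, it is a long-standing question whether a weak solution is determined by its data (see \cite{LL,BS,BDGLS}). We give two affirmative answers. For $p\geq 2$ and non-negative data, uniqueness holds without any further hypothesis (Theorem \ref{thm:positive}). For every $p\in(1,\infty)$ and data of either sign, it holds on Lipschitz domains as soon as $g$ is $\alpha$-H\"older continuous in time with
\begin{equation}\label{eq:threshold}
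\alpha>\frac1p\quad\text{if }p\leq2,\qquad\qquad \alpha>\frac{2(p-1)}{p^2}\quad\text{if }p\geq2
\end{equation}
(Theorem \ref{thm:main}). In space we only ask that $g$ have finite energy.

We regard \eqref{eq:trudinger} as the case $q=p-1$ of the doubly nonlinear equation
\begin{equation}\label{eq:main}
\D_t b(u)=\dv a(\nabla u),\qquad b(r)=|r|^{q-1}r,\quad a(\xi)=|\xi|^{p-2}\xi,
\end{equation}
with $q\in(0,\infty)$, and formulate the results for \eqref{eq:main}. We also show that a solution with H\"older data is stable under uniformly small perturbations of these data, however rough (Theorem \ref{thm:stability}).

The difficulty is that $\D_tb(u)$ is only a distribution, and there are two classical ways around this. One may test with a function of $b(u)-b(v)$, but this spoils the monotonicity of the elliptic term where the solutions are small. Or one may double the time variable and test with a function of $u(t)-v(s)$, but $u(t)$ and $v(s)$ are not ordered on the boundary.

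Our approach comes from the work of Dareiotis, Gerencs\'er, and Gess \cite{DGG} on stochastic porous media equations. There the noise makes it impossible to remove the regularisation of the sign function before the doubled variables are merged. Their idea is to keep both scales positive and tie them together by a power law. This succeeds because the error is estimated sharply: small values of the solution are treated separately, and the degenerate nonlinearity enters only after integration over the levels. In our problem the boundary datum takes the place of the noise. If $|t-s|\leq\theta$, the sign function has to be displaced by an amount of order $\theta^\alpha$, and the resulting error is multiplied by $\theta^{-1}$. To make this error small enough we add two ingredients. The width of the regularisation depends on both the position and the level, and the two equations are tested with different functions. For non-negative solutions and $1\leq q\leq p$, the two test functions can be chosen so that there is no error at all.

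For \eqref{eq:trudinger} we leave open the case of data rougher than \eqref{eq:threshold}, when they change sign or when $p<2$.

\subsection{Literature}
Equation \eqref{eq:trudinger} was introduced in \cite{Tr}. For its local theory we refer to \cite{KK,BDL,BDGLS}, and for the existence of weak solutions of \eqref{eq:main} to \cite{AL}. We discuss only the work on uniqueness that is known to us.

Comparison principles under the additional hypothesis that the time derivative is an integrable function go back to Bamberger \cite{Ba} and Alt and Luckhaus \cite{AL}. Otto \cite{Ot} removed this hypothesis for time-independent boundary data, by applying Kru\v{z}kov's doubling \cite{Kr} to the time variable. For a linear principal part, inhomogeneous data were treated by Andreianov and Igbida \cite{AI}.

For $p\neq2$ and time-dependent data, most results require strict positivity. This is the case in \cite{IMJ} and in the comparison principle of Lindgren and Lindqvist \cite{LL} for \eqref{eq:trudinger}. B\"ogelein and Strunk \cite{BS} showed that, for non-negative sub- and supersolutions of \eqref{eq:main}, a positive lower bound is needed only on the lateral boundary. Theorem \ref{thm:positive} removes the lower bound altogether when $1\leq q\leq p$. For sign-changing solutions of \eqref{eq:trudinger}, the best result we know of is \cite{ALP}, where the boundary data are of class $C^2$. Theorem \ref{thm:main} replaces this by H\"older continuity in time alone.

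None of these uniqueness results is used below. Lemma \ref{lem:chain} is the convexity argument of \cite{AL}. The functional in Theorem \ref{thm:positive} is a one-sided relative entropy in the sense of Dafermos \cite{Da}, and the step \eqref{eq:picone} in its proof is a Picone inequality of the type proved by Brasco and Franzina \cite{BF}.

\subsection{Notation}
The exponents $p\in(1,\infty)$ and $q\in(0,\infty)$ are fixed. We write $Q_T=(0,T)\times\Omega$, $\Sigma=(0,T)\times\D\Omega$, and $d(x)=\operatorname{dist}(x,\D\Omega)$. The symbols $\int_t$ and $\int_s$ denote integration over $(0,T)$, and $\int_x$ denotes integration over $\Omega$. We fix a smooth probability density $\rho$ with compact support in $(0,1)$ and set $\rho_\theta=\theta^{-1}\rho(\cdot/\theta)$.

Constants denoted by $N$ depend only on $p$ and $q$, and $A\lesssim B$ means $A\leq NB$. Constants denoted by $N_\kappa$ may also depend on the parameters $\kappa$ and $\nu$ of Section \ref{sec:signs}. We often use the standard fact that
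\begin{equation}\label{eq:ideal}
\phi\in W^{1,p}(\Omega),\quad\psi\in W^{1,p}_0(\Omega),\quad0\leq\phi\leq\psi\quad\Longrightarrow\quad\phi\in W^{1,p}_0(\Omega).
\end{equation}

\section{Formulation and main results}

\begin{definition}\label{def:solution}
A function $u\in C([0,T];L^{q+1}(\Omega))\cap L^p(0,T;W^{1,p}(\Omega))$ is a \emph{subsolution} of \eqref{eq:main} if
\[
\int_{t,x}\big(-b(u)\D_t\phi+a(\nabla u)\cdot\nabla\phi\big)\leq0\qquad\text{for all }0\leq\phi\in C_c^\infty(Q_T).
\]
It is a \emph{supersolution} if $-u$ is a subsolution, and a \emph{solution} if it is both. For $u,v\in L^p(0,T;W^{1,p}(\Omega))$ we say that $u\leq v$ on $\Sigma$ if $(u-v)_+\in L^p(0,T;W_0^{1,p}(\Omega))$, and that $u=v$ on $\Sigma$ if both inequalities hold.
\end{definition}

The regularity that we need for signed data is expressed through the exponents
\[
q_*=q\wedge\frac{q+1}2,\qquad p_*=1\vee\frac p2,\qquad\alpha_*=\Big(q_*+\frac{p-p_*}{p-1}\Big)^{-1}.
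\]

\begin{assumption}\label{as:data}
There are $K\geq1$ and $\alpha\in(\alpha_*,1]$ such that:
\begin{enumerate}[(a)]
\item\label{as:domain} $|\{x\in\Omega:\,d(x)<r\}|\leq Kr$ for all $r>0$;
\item\label{as:g} $g\in L^p(0,T;W^{1,p}(\Omega))$ and $\|g(t)-g(s)\|_{L^\infty(\Omega)}\leq K|t-s|^\alpha$ for almost all $t,s$.
\end{enumerate}
\end{assumption}

\begin{remark}
Bounded Lipschitz domains satisfy (\ref{as:domain}). One has $\alpha_*<1$ whenever $p\leq2$ or $q\geq1/2$, and for $q=p-1$ the condition $\alpha>\alpha_*$ is \eqref{eq:threshold}. If $p\leq2$ and $q\leq1$, then $\alpha_*=1/(q+1)$. This is the H\"older exponent left invariant by the scaling $u\mapsto\eps^{-1}u(\eps^{q+1}t,\eps x)$, which preserves both the equation and the flux. We do not claim that the threshold is necessary.
\end{remark}

Our first result concerns solutions of either sign.

\begin{theorem}\label{thm:main}
Let Assumption \ref{as:data} hold. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:main}, at least one of which is a solution, and let $u\leq g\leq v$ on $\Sigma$. Then, for $0\leq t_1\leq t_2\leq T$,
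\begin{equation}\label{eq:contraction}
\int_x\big(b(u(t_2))-b(v(t_2))\big)_+\leq\int_x\big(b(u(t_1))-b(v(t_1))\big)_+.
\end{equation}
In particular, for each $u_0$ there is at most one solution with $u(0)=u_0$ and $u=g$ on $\Sigma$.
\end{theorem}

For non-negative solutions Assumption \ref{as:data} can be dropped, in a range of exponents which contains \eqref{eq:trudinger} for all $p\geq2$. For $u\in\R$ and $v\geq0$ set
\[
H(u,v)=\Big(\frac{1}{q+1}u^{q+1}-uv^q+\frac q{q+1}v^{q+1}\Big)\quad\text{if }u>v,\qquad H(u,v)=0\quad\text{otherwise}.
\]
By Young's inequality, $H(u,v)>0$ if $u>v$.

\begin{theorem}\label{thm:positive}
Let $1\leq q\leq p$ and let $\Omega$ be any bounded open set. Let $u$ be a subsolution and $v\geq0$ a supersolution of \eqref{eq:main}, with $u\leq v$ on $\Sigma$. Then $t\mapsto\int_xH(u(t),v(t))$ is non-increasing on $[0,T]$. In particular, $u(0)\leq v(0)$ implies $u\leq v$ in $Q_T$, and there is at most one solution with given non-negative initial and boundary data.
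\end{theorem}

Finally, we have the following stability property, which requires no uniform bound on the energies of the perturbed solutions.

\begin{theorem}\label{thm:stability}
Let Assumption \ref{as:data} hold and let $v$ be a solution with $v=g$ on $\Sigma$. Let $g_j\in L^p(0,T;W^{1,p}(\Omega))$ and let $u_j$ be solutions with $u_j=g_j$ on $\Sigma$. If $\|g_j-g\|_{L^\infty(Q_T)}\to0$ and $b(u_j(0))\to b(v(0))$ in $L^1(\Omega)$, then $b(u_j)\to b(v)$ in $C([0,T'];L^1(\Omega))$ for every $T'<T$.
\end{theorem}

\section{Preliminaries, test functions}

\subsection{Testing the equation}
Let $u$ be a subsolution and $0\leq t_1<t_2\leq T$. Then
\begin{equation}\label{eq:increment}
\int_x\big(b(u(t_2))-b(u(t_1))\big)\phi\leq-\int_{t_1}^{t_2}\int_xa(\nabla u)\cdot\nabla\phi\,dt
\end{equation}
for all non-negative $\phi\in W_0^{1,p}(\Omega)\cap L^{q+1}(\Omega)$. For $\phi\in C_c^\infty(\Omega)$ this follows from Definition \ref{def:solution} and the continuity of $t\mapsto b(u(t))$ in $L^{(q+1)/q}(\Omega)$. The general case follows by truncation and approximation. For supersolutions the inequality is reversed.

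Let $I\subset(0,T)$ be an open interval. We call a Carath\'eodory function $F:\Omega\times\R\to[0,\infty)$ \emph{admissible for $(u,I)$} if $F(\cdot,u)\in L^p(I;W_0^{1,p}(\Omega))$ and $F(x,r)\leq\psi(x)+C|r|$ for some $\psi\in L^{q+1}(\Omega)$ and $C\geq0$. For $0\leq\varphi\in C_c^\infty(I)$ and $r_0\in L^{q+1}(\Omega)$ we then set
\begin{gather*}
\cF(x,r)=\int_{r_0(x)}^rF(x,\zeta)b'(\zeta)\,d\zeta,\\
\cI(F,\varphi)=\int_{t,x}\big(-\cF(x,u)\varphi'+\varphi\,a(\nabla u)\cdot\nabla[F(x,u)]\big).
\end{gather*}
The quantity $\cI(F,\varphi)$ is finite, linear in $F$, and independent of $r_0$.

\begin{lemma}\label{lem:chain}
Let $F$ be admissible for $(u,I)$.
\begin{enumerate}[(i)]
\item If $u$ is a subsolution and $F$ is non-decreasing in $r$, then $\cI(F,\varphi)\leq0$.
\item If $u$ is a solution and $F$ is the difference of two admissible functions which are non-increasing in $r$, then $\cI(F,\varphi)=0$.
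\end{enumerate}
\end{lemma}

\begin{proof}
Write $F(t)=F(\cdot,u(t))$ and $\cF(t)=\cF(\cdot,u(t))$. If $F$ is non-decreasing, then
\begin{equation}\label{eq:convex}
\cF(t')-\cF(t)\geq F(t)\big(b(u(t'))-b(u(t))\big)\qquad\text{for all }t,t'.
\end{equation}
We take $t'=t-h$ and use \eqref{eq:increment} with $\phi=F(t)$. For small $h>0$ this gives
\[
\int_{t,x}\varphi(t)\frac{\cF(t)-\cF(t-h)}h\leq-\int_{t,x}\varphi(t)\Big(\frac1h\int_{t-h}^ta(\nabla u(s))\,ds\Big)\cdot\nabla F(t).
\]
As $h\to0$, the left-hand side tends to $-\int_{t,x}\cF\varphi'$, and the time averages converge to $a(\nabla u)$ in $L^{p/(p-1)}$. This proves (i).

In (ii) we may assume by linearity that $F$ is non-increasing. Then \eqref{eq:convex} is reversed, and \eqref{eq:increment} is an equality. The choice $t'=t-h$ now gives $\cI(F,\varphi)\geq0$, and the choice $t'=t+h$ gives $\cI(F,\varphi)\leq0$.
\end{proof}

The next lemma says that a perturbation of the monotonicity inequality for $a$ costs only a quadratic error.

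\begin{lemma}\label{lem:monotone}
For all $\xi,\zeta,e\in\R^n$,
\[
\big(a(\xi)-a(\zeta)\big)\cdot(\xi-\zeta-e)\geq-N(|\zeta|+|e|)^{p-2}|e|^2,
\]
where the right-hand side is understood to be $0$ if $e=0$.
\end{lemma}

\begin{proof}
Let $h=|\xi-\zeta|$ and $m(h)=(|\zeta|+h)^{p-2}h$. The standard estimates for the $p$-Laplacian read
\[
(a(\xi)-a(\zeta))\cdot(\xi-\zeta)\geq c\,m(h)h,\qquad|a(\xi)-a(\zeta)|\leq C\,m(h),
\]
with $c,C>0$ depending on $p$. Hence the left-hand side is at least $m(h)(ch-C|e|)$. This is non-negative if $h\geq C|e|/c$. Otherwise it is at least $-Cm(C|e|/c)|e|$, since $m$ is increasing.
\end{proof}

\subsection{A pair of regularised signs}\label{sec:signs}
Fix $\kappa\in(0,\kappa_0]$, where $\kappa_0\leq1/16$ is a small constant depending on $q$, and a Lipschitz function $\delta:\overline\Omega\to(0,\kappa]$. For $\sigma\in[1,2]$ define
\[
w(x,r)=\delta(x)+\frac{\kappa r^2}{1+r^2},\qquad\Theta_\sigma(x,r)=r+\sigma w(x,r),\qquad\lambda(x)=\sqrt{\delta(x)/\kappa}.
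\]
Here $w$ is the width of the regularisation, and $\lambda$ is the level at which its two parts are comparable. Primes denote derivatives in $r$. Directly from the definition,
\begin{equation}\label{eq:w}
\delta\leq w\leq2\kappa,\qquad|w'|\leq2\sqrt{\kappa w},\qquad|w'|\leq2\kappa|r|,\qquad|w''|\leq2\kappa.
\end{equation}
In particular $\Theta_\sigma(x,\cdot)$ is an increasing diffeomorphism of $\R$. Moreover,
\begin{equation}\label{eq:w levels}
w\leq2\kappa r^2\quad\text{if }|r|\geq\lambda,\qquad\qquad w\leq5\delta\quad\text{if }|r|\leq2\lambda.
\end{equation}
For $|r|\geq\lambda$ we thus have $w/|r|\leq\sqrt{2\kappa w}\leq2\kappa$, and we can set
\[
\ell_\sigma(x,r)=\frac{b'(\Theta_\sigma)\Theta_\sigma'}{b'(r)}=\Big(1+\frac{\sigma w}r\Big)^{q-1}(1+\sigma w').
\]
Fix a smooth $\chi:\R\to[0,1]$ which vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$, and put
\[
k_\sigma(x,r)=1+\chi(r/\lambda(x))\big(\ell_\sigma(x,r)-1\big),
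\]
with $k_\sigma=1$ for $|r|\leq\lambda$. We claim that
\begin{equation}\label{eq:k}
|k_\sigma-1|\lesssim\sqrt{\kappa w},\qquad|k_\sigma'|\lesssim\kappa,\qquad|\nabla_xk_\sigma|\lesssim\sqrt{\kappa/\delta}\,|\nabla\delta|.
\end{equation}
Indeed, on $\{|r|\geq\lambda\}$ the function $\ell_\sigma$ obeys these bounds by \eqref{eq:w} and \eqref{eq:w levels}, because
\[
|\ell_\sigma-1|\lesssim\frac w{|r|}+|w'|,\qquad|\ell_\sigma'|\lesssim\frac{|w'|}{|r|}+\frac w{r^2}+|w''|,\qquad|\nabla_x\ell_\sigma|\lesssim\frac{|\nabla\delta|}{|r|}.
\]
The derivatives of $\chi(r/\lambda)$ in $r$ and $x$ are bounded by $N/\lambda$ and $N|\nabla\delta|/\delta$, respectively. They are supported in $\{\lambda\leq|r|\leq2\lambda\}$, where $|\ell_\sigma-1|\lesssim\sqrt{\kappa\delta}$. This proves \eqref{eq:k}. We choose $\kappa_0$ so small that $1/2\leq k_\sigma\leq2$.

For $u,v\in\R$, our two approximations of $I_{u>v}$ are
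\[
P(x,u,v)=\int_1^2I_{u>\Theta_\sigma(x,v)}\,d\sigma,\qquad R(x,u,v)=\int_1^2k_\sigma(x,v)I_{u>\Theta_\sigma(x,v)}\,d\sigma.
\]
With $z=(u-v)/w(x,v)$ and $\bar z=(1\vee z)\wedge2$, they can be written as
\begin{equation}\label{eq:PR}
P=\bar z-1,\qquad R=\int_1^{\bar z}k_\sigma(x,v)\,d\sigma.
\end{equation}
Since $\min\delta>0$, both are bounded and Lipschitz in $(u,v)$, with some constant $L$ depending on $\kappa$ and $\delta$. They vanish for $u-v\leq\delta(x)$, and therefore
\begin{equation}\label{eq:support}
0\leq P,R\leq L\big(u-v-\delta(x)\big)_+.
\end{equation}
The corresponding entropies are
\[
\cP(x,u,v)=\int_v^uP(x,r,v)b'(r)\,dr,\qquad\cR(x,u,v)=\int_v^uR(x,u,r)b'(r)\,dr.
\]
Their difference is what will be multiplied by $\theta^{-1}$. The weight $k_\sigma$ is designed so that only small levels contribute to it.

\begin{lemma}\label{lem:entropies}
Let $\nu\in(0,q_*)$. For all $x\in\Omega$ and $u,v\in\R$,
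\begin{align}
\big|\cP(x,u,v)-(b(u)-b(v))_+\big|&\leq N\kappa^{q\wedge1}(1+|v|^q),\label{eq:approx}\\
|\cP(x,u,v)-\cR(x,u,v)|&\leq N_\kappa\,\delta(x)^\nu.\label{eq:mismatch}
\end{align}
\end{lemma}

\begin{proof}
We suppress $x$. By Fubini's theorem,
\begin{equation}\label{eq:cP}
\cP(u,v)=\int_1^2\big(b(u)-b(\Theta_\sigma(v))\big)_+\,d\sigma.
\end{equation}
So the left-hand side of \eqref{eq:approx} is at most $b(v+4\kappa)-b(v)$, which gives \eqref{eq:approx}.

Let $J_\sigma=\{r:\,r>v,\ \Theta_\sigma(r)<u\}$. From \eqref{eq:cP} and the definition of $\cR$,
\[
\cP=\int_1^2\int_{J_\sigma}b'(\Theta_\sigma)\Theta_\sigma'\,dr\,d\sigma,\qquad\cR=\int_1^2\int_{J_\sigma}k_\sigma b'\,dr\,d\sigma.
\]
The integrands differ by $(1-\chi(r/\lambda))(b'(\Theta_\sigma)\Theta'_\sigma-b')$. Hence
\[
|\cP-\cR|\leq\sup_{\sigma\in[1,2]}\int_{|r|\leq2\lambda}|b'(\Theta_\sigma)\Theta_\sigma'-b'|\,dr.
\]
On this range $|\Theta_\sigma(r)-r|\leq10\delta$, by \eqref{eq:w levels}. On the part where $|r|\leq20\delta$ we integrate the two terms separately, and obtain at most $2b(30\delta)+2b(20\delta)\lesssim\delta^q\leq\delta^\nu$. On the part where $20\delta\leq|r|\leq2\lambda$ we have $\sigma w/|r|\leq1/2$ and $\kappa r^2\leq4\delta$, so that
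\[
|b'(\Theta_\sigma)\Theta_\sigma'-b'|\lesssim|r|^{q-1}\Big(\frac\delta{|r|}+\kappa|r|\Big)\lesssim\delta|r|^{q-2}.
\]
If $q>1$, the integral of this bound is at most $N\delta\lambda^{q-1}\leq N_\kappa\delta^{(q+1)/2}$. If $q\leq1$, we interpolate: $\delta|r|^{q-2}\leq\delta^\nu|r|^{q-1-\nu}$ for $|r|\geq\delta$, and the last power is integrable on $[-2,2]$ since $\nu<q$. In both cases \eqref{eq:mismatch} follows.
\end{proof}

The price for using two different test functions is paid in the elliptic term.

\begin{lemma}\label{lem:elliptic}
Let $u,v\in W^{1,p}(\Omega)$. Then $P=P(\cdot,u,v)$ and $R=R(\cdot,u,v)$ belong to $W^{1,p}(\Omega)$, and almost everywhere
\[
a(\nabla u)\cdot\nabla P-a(\nabla v)\cdot\nabla R\geq-N\kappa|\nabla v|^p-N_\kappa|\nabla\delta|^p\delta^{-p_*}.
\]
\end{lemma}

\begin{proof}
Below, $w$, $w'$, and $k_\sigma$ are evaluated at $(x,v(x))$. The function $\bar z$ does not change if $u-v$ is truncated to $[0,4\kappa]$, and $k_\sigma$ is a smooth function of $(\sigma,\delta,r)$. Hence the chain rule applies to \eqref{eq:PR}. It shows that $P,R\in W^{1,p}(\Omega)$, with
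\begin{align*}
\nabla P&=I_{1<z<2}\,w^{-1}\big(\nabla u-(1+zw')\nabla v-z\nabla\delta\big),\\
\nabla R&=k_{\bar z}\nabla P+\int_1^{\bar z}\big(k_\sigma'\nabla v+\nabla_xk_\sigma\big)\,d\sigma.
\end{align*}
The expression to be estimated is therefore $D_1-D_2$, where
\[
D_1=\big(a(\nabla u)-k_{\bar z}a(\nabla v)\big)\cdot\nabla P,\qquad D_2=a(\nabla v)\cdot\int_1^{\bar z}\big(k_\sigma'\nabla v+\nabla_xk_\sigma\big)\,d\sigma.
\]
By \eqref{eq:k} and Young's inequality,
\[
|D_2|\leq N\kappa|\nabla v|^p+N_\kappa|\nabla\delta|^p\delta^{-p/2}.
\]
This is of the required form, since $\delta\leq1$.

For $D_1$ it suffices to consider the set $\{1<z<2\}$. Put $\zeta=k_z^{1/(p-1)}\nabla v$, so that $k_za(\nabla v)=a(\zeta)$ and $|\zeta|$ is comparable to $|\nabla v|$. Then
\begin{gather*}
D_1=w^{-1}\big(a(\nabla u)-a(\zeta)\big)\cdot(\nabla u-\zeta-e),\\
e=\big(1+zw'-k_z^{1/(p-1)}\big)\nabla v+z\nabla\delta.
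\end{gather*}
By \eqref{eq:w} and \eqref{eq:k}, $|e|\lesssim\sqrt{\kappa w}\,|\nabla v|+|\nabla\delta|$. The function $h\mapsto(|\zeta|+h)^{p-2}h^2$ is increasing, and grows by at most a factor $N$ when $h$ is doubled. So Lemma \ref{lem:monotone} and $w\geq\delta$ yield
\[
-D_1\lesssim\kappa|\nabla v|^p+\delta^{-1}(|\nabla v|+|\nabla\delta|)^{p-2}|\nabla\delta|^2.
\]
If $p\leq2$, the last term is at most $|\nabla\delta|^p\delta^{-1}$. If $p>2$, it is at most $\kappa|\nabla v|^p+N_\kappa|\nabla\delta|^p\delta^{-p/2}$, by Young's inequality.
\end{proof}

\section{A quantitative $L^1$-contraction}
We now double the time variable, keeping all parameters positive. The resulting inequality holds on any bounded open set, and its error terms involve only one of the two functions being compared. For a solution $v$ set
\begin{gather*}
\omega_v(\theta)=\sup_{|t-s|\leq\theta}\|b(v(t))-b(v(s))\|_{L^1(\Omega)},\\
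E_v=|\Omega|+\sup_{t\leq T}\int_x|v(t)|^q+\int_{t,x}|\nabla v|^p.
\end{gather*}
By Definition \ref{def:solution}, $E_v$ is finite and $\omega_v(\theta)\to0$ as $\theta\to0$.

\begin{theorem}\label{thm:quantitative}
Let $u$ be a subsolution and $v$ a solution of \eqref{eq:main}. Let $\kappa$ and $\delta$ be as in Section \ref{sec:signs}, and let $\nu\in(0,q_*)$ and $\theta\in(0,T)$. Suppose that
\begin{equation}\label{eq:boundary}
\big(u(t)-v(s)-\delta\big)_+\in W_0^{1,p}(\Omega)\quad\text{for almost all $(t,s)$ with }0<s-t<\theta.
\end{equation}
Then, for $0\leq t_1\leq t_2\leq T-\theta$,
\begin{equation}\label{eq:quantitative}
\begin{aligned}
\int_x\big(b(u(t_2))-b(v(t_2))\big)_+&\leq\int_x\big(b(u(t_1))-b(v(t_1))\big)_++2\omega_v(\theta)\\
&\quad+N\kappa^{q\wedge1}E_v+N_\kappa T\int_x\Big(\frac{|\nabla\delta|^p}{\delta^{p_*}}+\frac{\delta^\nu}\theta\Big).
\end{aligned}
\end{equation}
\end{theorem}

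\begin{proof}
Let $\varphi\in C_c^\infty((0,T-\theta))$ with $0\leq\varphi\leq1$, and set $\Phi(t,s)=\varphi(t)\rho_\theta(s-t)$. From now on $u$ is a function of $(t,x)$, $v$ is a function of $(s,x)$, and $P,R,\cP,\cR$ are evaluated at $(x,u(t,x),v(s,x))$.

For almost every $s$, the function $(x,r)\mapsto P(x,r,v(s,x))$ is non-decreasing in $r$. It is admissible for $(u,(s-\theta,s)\cap(0,T))$, by Lemma \ref{lem:elliptic}, \eqref{eq:support}, \eqref{eq:boundary}, and \eqref{eq:ideal}. We apply Lemma \ref{lem:chain} (i) with the test function $\Phi(\cdot,s)$ and integrate in $s$, to get
\begin{equation}\label{eq:first}
\int_{t,s,x}\big(-\cP\,\D_t\Phi+\Phi\,a(\nabla u)\cdot\nabla P\big)\leq0.
\end{equation}

Next, for fixed $t$ consider
\[
F(x,r)=R(x,u(t,x),r),\qquad\bar F(x,r)=L\big(u(t,x)-r-\delta(x)\big)_+.
\]
The function $F$ is $L$-Lipschitz in $r$ and vanishes wherever $\bar F$ does. Hence both $\bar F$ and $\bar F+F$ are non-increasing in $r$. As before, they are admissible for $(v,(t,t+\theta))$, for almost every $t\in(0,T-\theta)$. With $r_0=u(t)$, the primitive $\cF$ of $F$ satisfies $\cF(x,v)=-\cR$. So Lemma \ref{lem:chain} (ii), integrated in $t$, gives
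\begin{equation}\label{eq:second}
\int_{t,s,x}\big(\cR\,\D_s\Phi+\Phi\,a(\nabla v)\cdot\nabla R\big)=0.
\end{equation}
All integrands are integrable in $(t,s,x)$, since $|\nabla P|+|\nabla R|$ is bounded by a multiple of $1+|\nabla u|+|\nabla v|$. Subtracting \eqref{eq:second} from \eqref{eq:first}, we find
\begin{align*}
-\int_{t,s,x}\cP\,(\D_t+\D_s)\Phi&\leq\int_{t,s,x}(\cR-\cP)\,\D_s\Phi\\
&\quad-\int_{t,s,x}\Phi\big(a(\nabla u)\cdot\nabla P-a(\nabla v)\cdot\nabla R\big).
\end{align*}
We have $\int_{t,s}|\D_s\Phi|\lesssim T/\theta$ and $\int_t\Phi\leq1$. By \eqref{eq:mismatch} and Lemma \ref{lem:elliptic}, the right-hand side is therefore at most
\[
M=N\kappa E_v+N_\kappa T\int_x\Big(\frac{|\nabla\delta|^p}{\delta^{p_*}}+\frac{\delta^\nu}\theta\Big).
\]
Since $(\D_t+\D_s)\Phi=\varphi'(t)\rho_\theta(s-t)$, this means that
\[
-\int_t\varphi'(t)\Lambda(t)\leq M,\qquad\text{where }\Lambda(t)=\int_{s,x}\rho_\theta(s-t)\,\cP.
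\]
By \eqref{eq:cP}, $\cP$ is $1$-Lipschitz as a function of $b(u)$, so $\Lambda$ is continuous on $[0,T-\theta]$. Letting $\varphi$ approximate the indicator of $(t_1,t_2)$, we obtain $\Lambda(t_2)\leq\Lambda(t_1)+M$. Finally, \eqref{eq:approx} gives
\[
\Big|\Lambda(t)-\int_x\big(b(u(t))-b(v(t))\big)_+\Big|\leq\omega_v(\theta)+N\kappa^{q\wedge1}E_v,
\]
and \eqref{eq:quantitative} follows.
\end{proof}

\section{Choice of the scales and proofs of Theorems \ref{thm:main}--\ref{thm:stability}}
Under Assumption \ref{as:data}, the function $\delta$ has to be of order $\theta^\alpha$ only near the boundary. Letting it decay across a thin layer gains the volume of that layer in the last term of \eqref{eq:quantitative}.

\begin{lemma}\label{lem:delta}
Let Assumption \ref{as:data} hold. There exist $\nu\in(0,q_*)$ and Lipschitz functions $\delta_\theta:\overline\Omega\to(0,\infty)$ such that $\delta_\theta\geq2K\theta^\alpha$ near $\D\Omega$ and, as $\theta\to0$,
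\begin{equation}\label{eq:delta}
\sup_\Omega\delta_\theta\to0,\qquad\int_x\Big(\frac{|\nabla\delta_\theta|^p}{\delta_\theta^{p_*}}+\frac{\delta_\theta^\nu}\theta\Big)\to0.
\end{equation}
\end{lemma}

\begin{proof}
Since $\alpha>\alpha_*$, we can choose
\[
0<\nu<q_*,\qquad0<\tau<\frac{p-p_*}{p-1},\qquad\text{such that}\quad\alpha(\nu+\tau)>1.
\]
Set $\eps=3K\theta^\alpha$, $\mu=p/(p-p_*)>1$, and
\[
\delta_\theta(x)=\eps\big(1-\eps^{-\tau}d(x)\big)_+^\mu+\theta^{2/\nu}.
\]
Only the second limit in \eqref{eq:delta} needs an argument. Because $(\mu-1)p=\mu p_*$, we have almost everywhere
\[
|\nabla\delta_\theta|^p\delta_\theta^{-p_*}\leq\mu^p\eps^{p-p_*-\tau p}I_{d<\eps^\tau}.
\]
By Assumption \ref{as:data} (\ref{as:domain}), the integral in \eqref{eq:delta} is thus bounded by a constant times
\[
\eps^{p-p_*-\tau(p-1)}+\theta^{-1}\eps^{\nu+\tau}+\theta.
\]
Each of these terms is a constant multiple of a positive power of $\theta$.
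\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $(u,v,g)$ by $(-v,-u,-g)$ if necessary, we may assume that $v$ is a solution. Fix $\kappa\in(0,\kappa_0]$ and $t_1\leq t_2<T$. Let $\theta$ be so small that $\delta_\theta\leq\kappa$ and $t_2\leq T-\theta$. For almost all $(t,s)$ with $|t-s|<\theta$, Assumption \ref{as:data} (\ref{as:g}) gives
\begin{equation}\label{eq:split}
(u(t)-v(s)-\delta_\theta)_+\leq(u(t)-g(t))_++(g(s)-v(s))_++(2K\theta^\alpha-\delta_\theta)_+.
\end{equation}
The first two terms on the right belong to $W_0^{1,p}(\Omega)$ by hypothesis. The third is Lipschitz with compact support in $\Omega$. By \eqref{eq:ideal}, condition \eqref{eq:boundary} holds with $\delta=\delta_\theta$. We let $\theta\to0$ in \eqref{eq:quantitative} and use \eqref{eq:delta}, which gives
\[
\int_x\big(b(u(t_2))-b(v(t_2))\big)_+\leq\int_x\big(b(u(t_1))-b(v(t_1))\big)_++N\kappa^{q\wedge1}E_v.
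\]
Letting $\kappa\to0$ proves \eqref{eq:contraction} for $t_2<T$, and by continuity also for $t_2=T$. Uniqueness follows by applying \eqref{eq:contraction} to two solutions in both orders.
\end{proof}

In the next proof both test functions come from a single convex entropy. There is then no term like $\cP-\cR$, and the two functions can be compared at equal times.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
\emph{Convexity.} We regard $H$ as a function of $(\beta_1,\beta_2)=(b(u),b(v))\in\R\times[0,\infty)$. With $\gamma=1/q\in(0,1]$, we have for $\beta_1>\beta_2$
\[
H=\frac\gamma{1+\gamma}\beta_1^{1+\gamma}-\beta_1^\gamma\beta_2+\frac1{1+\gamma}\beta_2^{1+\gamma}.
\]
Thus $\D_{\beta_1}H=P_0$ and $\D_{\beta_2}H=-R_0$, where
\[
P_0(u,v)=\frac{u^q-v^q}{qu^{q-1}},\qquad R_0(u,v)=u-v\qquad\text{if }u>v,
\]
and $P_0=R_0=0$ otherwise. Since $q\geq1$, we have $0\leq P_0\leq R_0=(u-v)_+$. In particular $P_0$ and $R_0$ are continuous, and $H$ is of class $C^1$ in $(\beta_1,\beta_2)$. For $y=\beta_2/\beta_1\in(0,1)$ its Hessian is
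\[
\gamma\beta_1^{\gamma-1}\begin{pmatrix}\gamma+(1-\gamma)y&-1\\-1&y^{\gamma-1}\end{pmatrix}.
\]
This matrix is positive semidefinite, because $\gamma+(1-\gamma)y\geq y^{1-\gamma}$. As $H$ is $C^1$ and vanishes for $\beta_1\leq\beta_2$, it is convex on $\R\times[0,\infty)$.

\emph{The elliptic term.} For $u>v\geq0$ and $k=v/u\in[0,1)$,
\[
\D_uP_0=\frac{1+(q-1)k^q}q,\qquad\D_vP_0=-k^{q-1},
\]
so $P_0$ is Lipschitz. We now insert the subsolution $u$ and the supersolution $v$. By \eqref{eq:ideal} and the hypothesis $u\leq v$ on $\Sigma$, both $P_0$ and $R_0$ belong to $L^p(0,T;W_0^{1,p}(\Omega))$. We claim that, almost everywhere,
\begin{equation}\label{eq:D}
D:=a(\nabla u)\cdot\nabla P_0-a(\nabla v)\cdot\nabla R_0\geq0.
\end{equation}
On $\{u\leq v\}$ both gradients $\nabla P_0$ and $\nabla R_0$ vanish almost everywhere. On $\{u>v\}$, with $X=|\nabla u|$ and $Y=|\nabla v|$, the Cauchy--Schwarz inequality gives
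\[
D\geq\frac{1+(q-1)k^q}qX^p-k^{q-1}X^{p-1}Y-XY^{p-1}+Y^p.
\]
This is non-negative if $X=0$. Otherwise put $\eta=Y/X$. By Young's inequality,
\begin{equation}\label{eq:picone}
k^{q-1}\eta\leq\frac{q-1}qk^q+\frac1q\eta^q,
\end{equation}
and hence
\[
\frac D{X^p}\geq\frac{1-\eta^q}q-\eta^{p-1}(1-\eta)=\int_\eta^1\big(r^{q-1}-\eta^{p-1}\big)\,dr.
\]
Recall that $1\leq q\leq p$. If $\eta\leq r\leq1$, then $r^{q-1}\geq\eta^{p-1}$, and if $1\leq r\leq\eta$, then $r^{q-1}\leq\eta^{p-1}$. In both cases the oriented integral is non-negative, which proves \eqref{eq:D}.

\emph{Conclusion.} Write $H(t)=H(u(t),v(t))$, and similarly for $P_0$ and $R_0$. By convexity,
\begin{align*}
H(t)-H(t-h)&\leq P_0(t)\big(b(u(t))-b(u(t-h))\big)\\
&\quad-R_0(t)\big(b(v(t))-b(v(t-h))\big).
\end{align*}
We integrate over $\Omega$, and use \eqref{eq:increment} for $u$ with $\phi=P_0(t)$ and the reverse inequality for $v$ with $\phi=R_0(t)$. Passing to the limit $h\to0$ as in the proof of Lemma \ref{lem:chain}, we obtain
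\[
-\int_{t,x}\varphi'H\leq-\int_{t,x}\varphi D\leq0\qquad\text{for all }0\leq\varphi\in C_c^\infty((0,T)).
\]
The function $t\mapsto\int_xH(t)$ is continuous, since $u,v\in C([0,T];L^{q+1}(\Omega))$. It is therefore non-increasing, and the comparison principle follows.

Finally, let $u$ be any solution with $u(0)\geq0$ and $u\geq0$ on $\Sigma$. Comparing $-u$ with the zero solution shows that $u\geq0$. Two solutions with the same non-negative data can thus be compared in both orders, and so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Fix $\kappa\in(0,\kappa_0]$, and let $\theta<T-T'$ be so small that $\delta_\theta\leq\kappa$. For large $j$ we have $\|g_j-g\|_{L^\infty(Q_T)}\leq K\theta^\alpha$. Then \eqref{eq:split} holds with $u_j(t)$ and $g_j(t)$ in place of $u(t)$ and $g(t)$. So Theorem \ref{thm:quantitative} applies to $(u_j,v)$, and in the same way to $(-u_j,-v)$. Adding the two inequalities with $t_1=0$, we get
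\begin{multline*}
\limsup_{j\to\infty}\,\sup_{t\leq T'}\|b(u_j(t))-b(v(t))\|_{L^1(\Omega)}\\
\leq4\omega_v(\theta)+N\kappa^{q\wedge1}E_v+N_\kappa T\int_x\Big(\frac{|\nabla\delta_\theta|^p}{\delta_\theta^{p_*}}+\frac{\delta_\theta^\nu}\theta\Big).
\end{multline*}
It remains to let first $\theta\to0$ and then $\kappa\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{AI} B.~Andreianov and N.~Igbida. Uniqueness for inhomogeneous Dirichlet problem for elliptic-parabolic equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 137 (2007).

\bibitem{ALP} R.~Anttila, P.~Lindqvist, and M.~Parviainen. Uniqueness of sign-changing solutions to Trudinger's equation. Preprint (authors, title, and statement quoted from memory).

\bibitem{Ba} A.~Bamberger. \'Etude d'une \'equation doublement non lin\'eaire. \emph{J. Funct. Anal.} 24 (1977), 148--155.

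\bibitem{BDGLS} V.~B\"ogelein, F.~Duzaar, U.~Gianazza, N.~Liao, and C.~Scheven. H\"older continuity of the gradient of solutions to doubly non-linear parabolic equations. Preprint, 2023.

\bibitem{BDL} V.~B\"ogelein, F.~Duzaar, and N.~Liao. On the H\"older regularity of signed solutions to a doubly nonlinear equation. \emph{J. Funct. Anal.} 281 (2021).

\bibitem{BS} V.~B\"ogelein and M.~Strunk. A comparison principle for doubly nonlinear parabolic partial differential equations. \emph{Ann. Mat. Pura Appl.} 203 (2024).

\bibitem{BF} L.~Brasco and G.~Franzina. Convexity properties of Dirichlet integrals and Picone-type inequalities. \emph{Kodai Math. J.} 37 (2014), 769--799.

\bibitem{Da} C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DGG} K.~Dareiotis, M.~Gerencs\'er, and B.~Gess. Entropy solutions for stochastic porous media equations. \emph{J. Differential Equations} 266 (2019), 3732--3763.

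\bibitem{IMJ} A.~V. Ivanov, P.~Z. Mkrtychan, and W.~J\"ager. Existence and uniqueness of a regular solution of the Cauchy--Dirichlet problem for a class of doubly nonlinear parabolic equations. \emph{J. Math. Sci.} 84 (1997).

\bibitem{KK} J.~Kinnunen and T.~Kuusi. Local behaviour of solutions to doubly nonlinear parabolic equations. \emph{Math. Ann.} 337 (2007), 705--728.

\bibitem{Kr} S.~N. Kru\v{z}kov. First order quasilinear equations with several independent variables. \emph{Mat. Sb. (N.S.)} 81(123) (1970), 228--255.

\bibitem{LL} E.~Lindgren and P.~Lindqvist. On a comparison principle for Trudinger's equation. \emph{Adv. Calc. Var.} 15 (2022), 401--415.

\bibitem{Ot} F.~Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. \emph{J. Differential Equations} 131 (1996), 20--38.

\bibitem{Tr} N.~S. Trudinger. Pointwise estimates and quasilinear parabolic equations. \emph{Comm. Pure Appl. Math.} 21 (1968), 205--226.

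\end{thebibliography}

\end{document}
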